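\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rinv}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ddv}{\dv\dv}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{Limits of Multidimensional Martingale Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the real line, a continuous strong Markov martingale is determined by its marginal distributions. We show that in dimension $d\ge3$ the opposite extreme holds. Fix the marginals of any smooth, uniformly elliptic martingale diffusion, such as Brownian motion. Then every martingale with these marginals is a limit of smooth, nondegenerate martingale diffusions which have exactly the same marginals at all times. In financial terms, calibrated local volatility models are dense among all calibrated models.

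We also prove Lowther's conjecture on limits of diffusions and show that it is sharp. Every cadlag process in $\R^d$ is a limit of martingale diffusions, in the sense of finite-dimensional distributions, if and only if $d\ge2$. The same holds for homogeneous martingale diffusions if and only if $d\ge3$.
\end{abstract}

\section{Introduction}

Suppose that we know the law of a martingale at each fixed time, and that we decide to model it by a diffusion. The purpose of this paper is to find out how much this decision says about the joint laws at several times.

In one dimension it says everything. Lowther \cite{Limits} proved that a limit of real valued martingale diffusions, in the sense of finite-dimensional distributions, is strong Markov and `almost-continuous' whenever it is continuous in probability. He went on to show that there is exactly one martingale of this type with given weakly continuous marginals \cite{Fitting}. This is the general form of the uniqueness of Dupire's local volatility model \cite{Dupire}. Other martingales with the same marginals do exist \cite{HK,Hobson,BLPS}, but they cannot be approximated by diffusions.

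We show that, from dimension three onwards, the decision says nothing at all. The diffusions that we use are of the most classical kind.

\begin{definition}
A \emph{smooth martingale diffusion} is an $\R^d$-valued martingale $X$ solving
\begin{equation}\label{eq:sde}
dX_t=\sigma(t,X_t)\,dW_t,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $\sigma$ is a $C^\infty$ function from $\R_+\times\R^d$ to the symmetric positive definite matrices. We call $a=\sigma^2$ its diffusion matrix. We say that $X$ is
\begin{enumerate}
\item \emph{homogeneous} if $\sigma$ does not depend on $t$;
\item \emph{regular} if $X_0$ is square integrable, $a$ is uniformly positive definite, and $a$ and each of its derivatives are bounded.
\end{enumerate}
\end{definition}

As $\sigma$ is locally Lipschitz, pathwise uniqueness holds for (\ref{eq:sde}) and $X$ is strong Markov. Two processes \emph{have the same marginals} if they have the same law at each time $t\ge0$. Our main result is the following.

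\begin{theorem}\label{thm:main}
Let $d\ge3$, let $Y$ be a regular martingale diffusion in $\R^d$, and let $M$ be any martingale with the same marginals as $Y$. Then there are smooth martingale diffusions $X^n$, each with the same marginals as $Y$, which converge to $M$ in the sense of finite-dimensional distributions.

If $M$ is continuous, they also converge weakly for the topology of locally uniform convergence.
\end{theorem}

The proof occupies Sections \ref{sec:defect} to \ref{sec:proof}. No Markov property or path continuity is required of $M$. Conversely, by uniform integrability, any limit of such $X^n$ is a martingale with the marginals of $Y$. So the theorem identifies the closure of the diffusions with these marginals. For $d=1$ this closure is a single law, and for $d\ge3$ it is as large as it could be.

For example, every martingale in $\R^3$ with the marginals of Brownian motion is a limit of smooth martingale diffusions with those marginals. Another consequence concerns the model-free price bounds of martingale optimal transport \cite{BHP}. It follows at once from the theorem, because fixing the marginals makes payoffs of quadratic growth uniformly integrable.

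\begin{corollary}
Let $d$ and $Y$ be as in Theorem \ref{thm:main}, and let $f:(\R^d)^N\to\R$ be continuous with at most quadratic growth. The supremum of $\E[f(X_{t_1},\ldots,X_{t_N})]$ over all martingales with the marginals of $Y$ equals its supremum over the smooth martingale diffusions with these marginals.
\end{corollary}

We also determine what happens when the marginals are not fixed. In Section 2.3 of \cite{Limits}, Lowther gave a sequence of planar martingale diffusions with a discontinuous, non-Markov limit. He conjectured that every cadlag process is a limit of martingale diffusions if $d>1$, and of homogeneous ones if $d>2$. Both parts are true, and neither bound can be lowered.

\begin{theorem}\label{thm:conj}
In the sense of finite-dimensional distributions,
\begin{enumerate}
\item every cadlag process in $\R^d$ is a limit of smooth martingale diffusions if and only if $d\ge2$;
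\item every cadlag process in $\R^d$ is a limit of homogeneous smooth martingale diffusions if and only if $d\ge3$.
\end{enumerate}
\end{theorem}

The negative statements for $d=1$ are Corollary 1.3 of \cite{Limits}. The planar statements come from the examples in Section \ref{sec:examples}, and the proof is completed in Section \ref{sec:wires}. We do not know whether Theorem \ref{thm:main} holds for $d=2$.

The closest earlier work on multidimensional diffusions with given marginals is by Pammer, Robinson and Schachermayer \cite{PRS}. They fit a martingale diffusion to marginals which have been regularized by a Gaussian, using a compactness theorem which needs uniform local bounds on the coefficients. They also give an example of a planar martingale diffusion which has Brownian marginals but is not a Brownian motion. Theorem \ref{thm:main} gives the full extent of this non-uniqueness for $d\ge3$. Our sequences necessarily have no uniform bounds of that kind.

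There are analogues in other subjects. Camar-Eddine and Seppecher \cite{CS} showed that, for $d\ge3$, the Mosco closure of the diffusion energies is the set of all Dirichlet forms. Their processes are reversible and their limits are Markov. Shnirelman \cite{Shn} showed that generalized incompressible flows can be approximated by smooth ones, and Theorem \ref{thm:main} can be read as a martingale version of this.

The proof of Theorem \ref{thm:main} has two main parts. In Section \ref{sec:layers} we record the past of $M$ in the fine structure of the present position, by dividing space into thin moving layers, one family for each possible history. A Markov martingale which jumps between layers of the same family can remember its history while having the prescribed marginals. In Section \ref{sec:wires} we replace the jumps by very fast diffusion along thin wires. Both steps have to respect the martingale property and keep the forward equation exactly satisfied.

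Several ideas are borrowed. Creating jumps from thin fibres is the mechanism of \cite{CS}, and disjoint tubes in three dimensions also underlie the Mikado flows of \cite{DS}. Matrix valued measures on segments are related to martingale transport in \cite{BB}. Finely interleaved sets are used to make a martingale transport invertible in \cite{NWZ}. Lemma \ref{lem:energy} below is an analytic relative of the forward-backward decomposition of \cite{LZ}.

\section{Examples}\label{sec:examples}

We first give a process to which Theorem \ref{thm:main} applies. We then show how a martingale diffusion can follow a prescribed path, and how this can fail for homogeneous diffusions in the plane.

\subsection{A limit with Brownian marginals and no diffusion}

Let $(N_s)_{s\in\R}$ be a Poisson process of rate $1/2$, and let $(\xi_k)_{k\in\mathbb Z}$ be independent standard normal vectors, independent of $N$. Set $M_0=0$ and $M_t=\sqrt t\,\xi_{N_{\log t}}$. The probability that $N$ has no jump between $\log s$ and $\log t$ is $\sqrt{s/t}$, so $M$ is a martingale with Brownian marginals. Between jumps it moves deterministically along a ray.

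Tossing a coin to choose between $M$ and a Brownian motion gives another such martingale, which is not Markov. For $d\ge3$, both are limits of smooth martingale diffusions whose law at every time $t$ is exactly $N(0,t\,\mathrm{Id})$.

\subsection{Following a prescribed path}\label{sec:follow}

The positive parts of Theorem \ref{thm:conj} reduce to a statement about finitely many paths.

\begin{lemma}\label{lem:reduce}
Let $\mathcal C$ be a class of processes. Suppose that, for all $T$ and $m$, the following holds for a dense set of $(\gamma_1,\ldots,\gamma_m)\in C([0,T],\R^d)^m$. For every $\eps>0$ there are $X\in\mathcal C$ and a random index $\kappa$, with any prescribed law on $\{1,\ldots,m\}$, such that
\begin{equation}\label{eq:follow}
\sup_{t\le T}\PP\left(|X_t-\gamma_\kappa(t)|>\eps\right)<\eps.
\end{equation}
Then every cadlag process is a limit of processes in $\mathcal C$, in the sense of finite-dimensional distributions.
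\end{lemma}
\begin{proof}
If $Z$ is cadlag then $Z^n_t=n\int_t^{t+1/n}Z_s\,ds$ tends to $Z_t$ for every $t$. As a random element of the separable space $C([0,n],\R^d)$, the process $Z^n$ is within $1/n$ of a finitely valued one with probability at least $1-1/n$. Perturb the values into the dense set, and apply (\ref{eq:follow}) with $T=n$ and $\eps=1/n$.
\end{proof}

Let $d\ge2$. Consider piecewise linear $\gamma_1,\ldots,\gamma_m$ for which $[0,T]$ splits into finitely many intervals with the following property. On each interval only one coordinate $i$ moves, the same one for all the paths, and some other coordinate $j$ takes $m$ distinct values on the $m$ paths. Such families are dense. Indeed, we can choose generic points near the paths at the times of a fine grid, and join them by changing the coordinates one after another.

On one such interval $[s,s']$ choose a smooth $g(t,y)$, bounded with bounded derivatives, which equals $\gamma^i_k(t)$ for $y$ near $\gamma_k^j$, for each $k$. Starting from $X_0=\gamma_\kappa(0)$, keep the other coordinates fixed on this interval and let
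\[
dX^i_t=\lambda\left(X^i_t-g(t,X^j_t)\right)dW_t,
\]
with $W$ a real Brownian motion. Put $\mathcal E_t=\exp(\lambda W_t-\lambda^2t/2)$ and $\Delta=X^i-\gamma^i_\kappa$. When $X^j_s$ is near $\gamma^j_\kappa$,
\[
\Delta_t=\frac{\mathcal E_t}{\mathcal E_s}\Delta_s-\int_s^t\frac{\mathcal E_t}{\mathcal E_r}\,\dot\gamma^i_\kappa(r)\,dr.
\]
The factor $\mathcal E_t/\mathcal E_s$ has mean one. By time reversal and scaling, $\int_s^t(\mathcal E_t/\mathcal E_r)\,dr$ is stochastically dominated by $\lambda^{-2}\int_0^\infty e^{W_r-r/2}\,dr$, which tends to zero in probability as $\lambda\to\infty$. Induction over the intervals gives (\ref{eq:follow}) for large $\lambda$.

Finally, set the coefficient to zero after time $T$, mollify it in time, and add a small independent $d$-dimensional Brownian noise. The result is a smooth martingale diffusion, and (\ref{eq:follow}) persists by the stability of SDEs with uniformly Lipschitz coefficients. This proves the first part of Theorem \ref{thm:conj}.

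\subsection{A rotation which is not a limit of homogeneous diffusions}\label{sec:plane}

The obstruction in the plane is that two martingales which start close together, and which do not move along a line, must cross with a definite probability.

\begin{lemma}\label{lem:cross}
Let $c=10^{-5}$ and $w>0$, and let $H,H'\subseteq\R^2$ be disjoint. Let $X,X'$ be continuous planar local martingales on $[0,1]$, started at points $p,p'$ with $|p-p'|\le cw$. Call a path of $X$ (respectively $X'$) \emph{good} if it lies in $H$ (respectively $H'$) and is not contained in any closed strip of width $8w$. Then $X$ and $X'$ cannot both be good with probability at least $1-c$.
\end{lemma}
\begin{proof}
Suppose that they are, and take $w=1$ and $p=0$. We start by finding coordinates in which $X$ spreads in all directions. For $L\ge1$ and a unit vector $e$, say that $(L,e)$ is \emph{attained} if, with probability at least $1/3$, $|X\cdot e|$ reaches $L$ at a time up to which $|X\cdot e^\perp|\le1$. Good paths leave $[-1,1]^2$, so some $(1,e)$ is attained. The paths are bounded, so the attained $L$ are bounded. Choose an attained pair $(L,e)$ such that no pair $(2L,e')$ is attained, and rotate so that $e=(1,0)$.

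Let $S(x)=(x_1/(4L),x_2/4)$, and let $V$ be $S(X)$ stopped on hitting the boundary of $Q=[-1,1]^2$. Good paths do hit it. We claim that, for every unit vector $\nu$,
\begin{equation}\label{eq:fat}
\PP\left(\sup\nolimits_t|\nu\cdot V_t|\ge0.01\right)\ge0.1.
\end{equation}
Otherwise, the event $\Omega_0$ that $X$ is good and $\sup_t|\nu\cdot V_t|<0.01$ has probability above $2/3$. It therefore meets the event by which $(L,e)$ is attained. This gives a point $y$ with $|y_1|=1/4$, $|y_2|\le1/4$ and $|\nu\cdot y|<0.01$. Hence $|\nu_1|\le|\nu_2|+0.04$, and so $|\nu_2|\ge0.68$.

It follows that, on $\Omega_0$, the first coordinate of the exit point $V_1$ has modulus at least $0.9$. So $|X|$ reaches $3L$, and until then $X$ stays within distance $0.04/0.68<1$ of the line $\{\nu\cdot S(x)=0\}$. As $9L^2-1\ge4L^2$, the pair $(2L,e')$ is attained for the direction $e'$ of this line. This contradiction proves (\ref{eq:fat}).

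By Doob's inequality, $\E|\nu\cdot V_1|\ge10^{-3}$. As $\nu\cdot V_1$ has mean zero and is at most $2$, we get $\PP(\nu\cdot V_1>10^{-4})\ge2\cdot10^{-4}>c$. So, for each $\nu$, some good path has $\nu\cdot V_1>10^{-4}$. By compactness of the circle, finitely many good paths of $V$ form a compact connected set $\Gamma\subseteq S(H)$ whose convex hull $K\subseteq Q$ contains the disc of radius $10^{-4}$ about the origin.

Let $V'$ be $S(X')$ stopped on hitting $\partial K$. It starts in the interior of $K$, and its good paths hit $\partial K$ without meeting $\Gamma$. If two of them end at distinct points $q_1,q_2$, then their union contains a crosscut of $K$ from $q_1$ to $q_2$. The connected set $\Gamma$ lies on one side of the crosscut, so it misses one of the two closed arcs of $\partial K$ joining $q_1$ to $q_2$. All extreme points of $K$ belong to $\Gamma$, so this arc lies in the relative interior of an edge of $K$. Hence all good paths of $V'$ end on one supporting line of $K$. If $n$ is its outward unit normal, then
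\[
c\ge n\cdot V'_0=\E[n\cdot V'_1]\ge(1-c)10^{-4}-2c,
\]
which is false.
\end{proof}

Identify $\R^2$ with $\mathbb C$, and let $Z_t=e^{it}Z_0$, where $Z_0$ is uniform on $\{1,1+r\}$ and $r=10^{-8}$. We show that $Z$ is not a limit of homogeneous smooth martingale diffusions $X^n$. The argument uses only path continuity, the local martingale property and the homogeneous strong Markov property.

Suppose that $X^n\to Z$. Choose a continuous $g:\R^2\to[-1,1]$ equal to $-1$ on the circle of radius $1$ and to $1$ on the circle of radius $1+r$. Set $\Phi(\omega)=\int_0^4g(\omega_s)\,ds$. Convergence of the two dimensional distributions gives $\Phi(X^n)-4g(X^n_0)\to0$ in probability. By the strong Markov property, there is a Borel function $h_n$ with
\[
h_n(X^n_\tau)=\PP\left(\Phi(X^n_{\tau+\cdot})>0\mid\F_\tau\right)
\]
for all stopping times $\tau\le1$. Shifting time by at most $1$ changes $\Phi$ by at most $2$. So, by the optional section theorem, almost surely and for all $t\le1$,
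\[
\PP\left(\Phi(X^n)>2\mid\F_t\right)\le h_n(X^n_t)\le\PP\left(\Phi(X^n)\ge-2\mid\F_t\right).
\]
Now apply Doob's inequality. Given that $X^n_0$ is within $r/4$ of $1+r$, the path on $[0,1]$ lies in $H=\{h_n>1/2\}$ with probability tending to one. Given that $X^n_0$ is within $r/4$ of $1$, the same holds for $H'=\{h_n<1/2\}$.

Also, the triangle $Z_0,Z_{1/2},Z_1$ has width at least $1-\cos(1/2)>0.12$. So, with probability tending to one, the path of $X^n$ on $[0,1]$ lies in no strip of width $0.08$. For large $n$, conditioning on two suitable starting points contradicts Lemma \ref{lem:cross} with $w=0.01$. This proves the negative statement in Theorem \ref{thm:conj} for $d=2$.

\section{Almost Conserved Functions}\label{sec:defect}

In this section we give a condition, in terms of the forward equation alone, under which $u(t,X_t)$ is nearly constant along the paths of a diffusion.

We first fix some notation. Matrix fields are symmetric, $\dv A$ is the vector with components $\sum_k\partial_kA_{ik}$, and $A:A'=\tr(AA')$. We write $A>0$ if $A$ is positive definite at every point. The closed ball of radius $R$ about the origin is $B_R$. Throughout, $\psi$ is a smooth, even, compactly supported probability density on $\R^d$ which has identity covariance and is positive near zero, and $\psi_r(x)=r^{-d}\psi(x/r)$.

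Let $I=[s_0,s_1]$ and let $\rho$ be a smooth positive function on $I\times\R^d$. For $J\in C_c^\infty(I\times\R^d\times\R^d)$ define, omitting the time variable,
\[
j_J(x)=\int(x-y)J(x,y)\,dy,\qquad n_J(x)=\int\left(J(y,x)-J(x,y)\right)dy,\qquad\G J=n_J-\dv j_J.
\]
Then, for smooth $\varphi$,
\begin{equation}\label{eq:G}
\int\varphi\,\G J\,dx=\iint\left(\varphi(y)-\varphi(x)-\nabla\varphi(x)\cdot(y-x)\right)J(x,y)\,dx\,dy.
\end{equation}

\begin{definition}
Let $A$ be a smooth positive semidefinite matrix field and let $J\ge0$ be as above. The pair $(A,J)$ \emph{fits} $\rho$ if
\[
\partial_t\rho=\ddv A+\G J.
\]
If $u:I\times\R^d\to[0,1]$ is smooth and $B$ is a closed ball or all of $\R^d$, the \emph{defect} of $u$ is
\begin{align*}
D_B(u;A,J)={}&\int_I\int_B\left(\left|\rho\,\partial_tu+(j_J-\dv A)\cdot\nabla u\right|+\nabla u\cdot A\nabla u\right)dx\,dt\\
&+2\int_I\iint|u(t,y)-u(t,x)|\,J\,dx\,dy\,dt.
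\end{align*}
\end{definition}

Fitting $\rho$ is the forward equation of a martingale which has diffusion matrix $2A/\rho$, jumps at rate $J/\rho$, and has compensating drift $j_J/\rho$. This is only motivation, as we never need to construct the jump process.

Small errors in the forward equation will be corrected with the following standard fact. By (\ref{eq:G}), it applies to $\G J$. It also applies to $\ddv A$ when $A$ is smooth with compact support.

\begin{lemma}\label{lem:inverse}
Let $Q$ be a closed cube. There is a linear map $\Rinv$ from the smooth functions supported in $Q$ and orthogonal to all affine functions, to the smooth matrix fields supported in $Q$, such that $\ddv\Rinv g=g$. It is bounded in every $C^k$ norm.
\end{lemma}
\begin{proof}
Let $P_ig=\phi_i(x_i)\int g\,dx_i$, where $\phi_i$ is a smooth probability density supported in the $i$th side of $Q$. If $\int g=0$ then $g=\sum_i(1-P_i)P_1\cdots P_{i-1}g$. The $i$th term has zero integral in $x_i$, so it equals $\partial_iV_i$ for a function $V_i$ supported in $Q$. If also $\int x_ig=0$ then $\int V_i=0$, and the same argument gives $V_i=\sum_k\partial_kN_{ik}$. Let $\Rinv g$ be the symmetric part of $N$.
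\end{proof}

When there are no jumps, a small defect means that $u$ is close to a solution of the forward equation for conditional expectations.

\begin{lemma}\label{lem:energy}
Suppose that $(A,0)$ fits $\rho$ and that $u:I\times\R^d\to[0,1]$ is smooth. Let $v:I\times\R^d\to[0,1]$ be smooth for $t>s_0$ and satisfy $\partial_t(\rho v)=\ddv(vA)$, with $v(t)\to u(s_0)$ in $L^2_{\rm loc}$ as $t\downarrow s_0$. Then, for $t\in(s_0,s_1]$ and $R>0$,
\[
\int_{B_{R/2}}\rho\,(v-u)^2(t,x)\,dx\le2D_{B_R}(u;A,0)+\frac{C}{R^2}\int_I\int(v-u)^2\tr A\,dx\,ds,
\]
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Put $m=-\dv A$, $w=v-u$ and $q=\rho\,\partial_tu+m\cdot\nabla u$. Then $\partial_t\rho+\dv m=0$ and
\[
\rho\,\partial_tw+m\cdot\nabla w=\dv(A\nabla v)-q.
\]
Let $\zeta(x)=\zeta_0(x/R)$, where $\zeta_0$ is smooth, takes values in $[0,1]$, is supported in $B_1$ and equals one on $B_{1/2}$. Integrating by parts,
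\begin{align*}
\frac d{dt}\int\rho\zeta w^2&=\int w^2\,m\cdot\nabla\zeta+2\int\zeta w\dv(A\nabla v)-2\int\zeta wq\\
&=\int w^2A:D^2\zeta-2\int w\,\nabla\zeta\cdot A\nabla u-2\int\zeta\,\nabla w\cdot A\nabla(w+u)-2\int\zeta wq.
\end{align*}
Now $-2\nabla w\cdot A\nabla(w+u)\le\frac12\nabla u\cdot A\nabla u$ and $-2w\nabla\zeta\cdot A\nabla u\le\nabla u\cdot A\nabla u+w^2\nabla\zeta\cdot A\nabla\zeta$. Since $|w|\le1$, integrating in time gives the result.
\end{proof}

\section{Removing the Jumps}\label{sec:wires}

The main result of this section is that jumps can be exchanged for diffusion, keeping $\rho$ and hardly increasing the defect. This is the only step in the proof of Theorem \ref{thm:main} which needs $d\ge3$.

\begin{lemma}\label{lem:wires}
Let $d\ge3$ and suppose that $(A,J)$ fits $\rho$, with $A>0$. Let $u_1,\ldots,u_m$ be smooth functions from $I\times\R^d$ to $[0,1]$, let $B$ be a closed ball or $\R^d$, and let $\eps>0$. Then there are a smooth $A'>0$ and smooth $[0,1]$-valued functions $u'_1,\ldots,u'_m$ such that
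\begin{enumerate}
\item $(A',0)$ fits $\rho$;
\item $A'-A$ and each $u'_k-u_k$ have compact support, and $\sup_t\|u'_k(t)-u_k(t)\|_{L^1}<\eps$;
\item $D_B(u'_k;A',0)\le D_B(u_k;A,J)+\eps$ for each $k$.
\end{enumerate}
If $A$ and $J$ do not depend on time, then neither does $A'$.
\end{lemma}

We start with the object which replaces a single jump. For $p,q\in\R^d$ and $\lambda\ge0$, define a positive semidefinite matrix valued measure and a vector valued measure by
\[
T_\lambda(p,q)=(q-p)\otimes(q-p)\int_0^1(\lambda+1-s)\,\delta_{p+s(q-p)}\,ds,\qquad\langle p,q\rangle=(q-p)\int_0^1\delta_{p+s(q-p)}\,ds.
\]
Integration by parts along the segment gives
\begin{equation}\label{eq:T}
-\dv T_\lambda(p,q)=\langle p,q\rangle+\lambda(q-p)\delta_q-(1+\lambda)(q-p)\delta_p,\qquad\dv\langle p,q\rangle=\delta_p-\delta_q.
\end{equation}
Given $x\ne y$ and $0<h<1$, put $z=x+h(y-x)$ and $\lambda=(1-h)/h$, and set
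\begin{align*}
F_{x,y}&=\int T_\lambda(x',z)\,\psi_h(x'-x)\,dx'+\int T_0(y,y')\,\psi_h(y'-y)\,dy',\\
f_{x,y}&=\int\langle x',z\rangle\,\psi_h(x'-x)\,dx'+\int\langle y,y'\rangle\,\psi_h(y'-y)\,dy',\\
G_{x,y}&=T_0(z,y)+F_{x,y}.
\end{align*}
So $G_{x,y}$ is a wire from $z$ to $y$, with a fan of short segments attached at each end. Polar coordinates about $z$ and $y$ show that $F_{x,y}$ and $f_{x,y}$ have integrable densities which are smooth away from these two points. For bounded $|y-x|$, both have total mass $O(h)$.

As $\psi$ is even and $\lambda(z-x)=y-z$, the point masses coming from (\ref{eq:T}) cancel. This leaves
\begin{align}
-\dv G_{x,y}&=\langle z,y\rangle+f_{x,y}+j_{x,y},\label{eq:divG}\\
\ddv G_{x,y}&=\psi_h(\cdot-y)-\psi_h(\cdot-x)-\dv j_{x,y},\label{eq:ddivG}
\end{align}
where
\[
j_{x,y}(p)=h^{-1}(p-z)\,\psi_h(p-x)=\left(x-y+h^{-1}(p-x)\right)\psi_h(p-x).
\]
Thus the wire is held by a smooth force, whose total $x-y$ is the compensator of the jump.

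\begin{proof}[Proof of Lemma \ref{lem:wires}]
Every choice below only requires a parameter to be small, so it is enough to treat one function $u$. We may assume that its defect is finite.

\emph{Step 1: finitely many wires.} Integrate (\ref{eq:ddivG}) and $j_{x,y}$ against $J(t,x,y)\,dx\,dy$. As $h\to0$, the results converge to $\G J$ and $j_J$ in every $C^k$ norm, uniformly in $t$. Here we use the fact that the kernel $h^{-1}p\,\psi_h(p)$ has zero integral, bounded $L^1$ norm and shrinking support.

For each $h$, replace these integrals by Riemann sums. That is, cover the spatial support of $J$ by finitely many very small non-overlapping cubes $Q_i\subset\R^{2d}$, put $c_i(t)=\int_{Q_i}J\ge0$, and choose $(x_i,y_i)\in Q_i$. Let $z_i=x_i+h(y_i-x_i)$. As $d\ge3$, a generic choice makes the segments $[z_i,y_i]$ nondegenerate and pairwise disjoint. Set
\[
G=\sum_ic_iG_{x_i,y_i},\qquad g=\ddv G,\qquad j=\sum_ic_ij_{x_i,y_i}.
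\]
If the cubes are small enough for each $h$, then $g\to\G J$ and $j\to j_J$ in $C^1$ as $h\to0$, uniformly in $t$. All these objects are supported in a fixed cube, to which we apply Lemma \ref{lem:inverse}. The field $A_h=A+\Rinv(\G J-g)$ is positive definite for small $h$, and $\ddv(A_h+G)=\partial_t\rho$.

We separate the wires from the rest by writing
\[
A_*=A_h+\sum_ic_iF_{x_i,y_i},\qquad m_*=-\dv A_h+j+\sum_ic_if_{x_i,y_i}.
\]
These are locally integrable functions, smooth off the finite set $S$ of all the $z_i$ and $y_i$. By (\ref{eq:divG}),
\[
A_h+G=A_*+\sum_ic_iT_0(z_i,y_i),\qquad-\dv(A_h+G)=m_*+\sum_ic_i\langle z_i,y_i\rangle.
\]
For smooth $w$ put
\[
\mathcal D(w)=\int_I\int_B\left(|\rho\,\partial_tw+m_*\cdot\nabla w|+\nabla w\cdot A_*\nabla w\right)dx\,dt,
\]
and let $\Delta_i(t)=u(t,y_i)-u(t,z_i)$. The sum of the $c_i$ is $\iint J$, so the fans have total mass $O(h)$. Hence $A_*-A$ and $m_*-(j_J-\dv A)$ tend to zero in $L^1$. We can therefore fix $h$ such that $A_h>0$ and
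\begin{equation}\label{eq:step1}
\mathcal D(u)+2\sum_i\int_Ic_i|\Delta_i|\,dt<D_B(u;A,J)+\eps.
\end{equation}

\emph{Step 2: changing $u$ near the wires.} Let $\zeta_0$ be as in the proof of Lemma \ref{lem:energy} and, for small $r$, set
\[
\bar u(t,x)=u(t,x)+\sum_{p\in S}\zeta_0\left((x-p)/r\right)\left(u(t,p)-u(t,x)\right).
\]
The first derivatives of $\bar u-u$ are bounded uniformly in $r$, and vanish outside sets which shrink to $S$. So $\mathcal D(\bar u)\to\mathcal D(u)$ as $r\to0$. Fix a small $r$. Then $\bar u(t,x)=u(t,p)$ for $x$ near any $p\in S$.

Choose a smooth nondecreasing $\omega:\R\to[0,1]$, equal to $0$ on $(-\infty,0.1]$ and to $1$ on $[0.9,\infty)$, with $\omega'\le\sqrt2$. Put
\[
\tilde u_i(t,x)=u(t,z_i)+\Delta_i(t)\,\omega\left(\frac{(x-z_i)\cdot(y_i-z_i)}{|y_i-z_i|^2}\right).
\]
This agrees with $\bar u$ near $z_i$ and near $y_i$. Fix bounded neighbourhoods $N_i$ of the segments with disjoint closures. Then $A_*$ and $m_*$ are bounded on the part of $N_i$ where $\tilde u_i\ne\bar u$.

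As $d\ge3$, a segment has zero capacity. That is, there are smooth $\zeta_i:\R^d\to[0,1]$, supported in $N_i$ and equal to one near $[z_i,y_i]$, with arbitrarily small $H^1$ norm. Set
\[
u'=\bar u+\sum_i\zeta_i(\tilde u_i-\bar u).
\]
As these norms tend to zero, $u'\to\bar u$ in $H^1$ and $\partial_tu'\to\partial_t\bar u$ in $L^2$, uniformly in $t$. Hence $\mathcal D(u')\to\mathcal D(\bar u)$. So we can arrange that statement 2 holds for $u'$, and that (\ref{eq:step1}) holds with $\mathcal D(u')$ in place of $\mathcal D(u)$.

The $i$th wire contributes
\begin{equation}\label{eq:wirecost}
\int|\nabla u'\cdot d\langle z_i,y_i\rangle|+\int\nabla u'\otimes\nabla u':dT_0(z_i,y_i)=|\Delta_i|+\Delta_i^2\int_0^1(1-s)\,\omega'(s)^2\,ds\le2|\Delta_i|.
\end{equation}

\emph{Step 3: thickening the wires.} For small $\tau>0$ let
\[
A'=A+\Rinv(\G J-\psi_\tau*g)+\psi_\tau*G.
\]
This is smooth, equals $A$ outside a compact set, and satisfies $\ddv A'=\partial_t\rho$. It is independent of time if $A$ and $J$ are. As $g$ is smooth, the sum of the first two terms tends to $A_h$ in $C^1$ as $\tau\to0$. The last term is positive semidefinite, so $A'>0$ for small $\tau$.

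The mollifications of the absolutely continuous parts of $G$ and $\dv G$ converge in $L^1$. As $\nabla u'$ is continuous, the contributions of the mollified wires are bounded in the limit by (\ref{eq:wirecost}). Therefore
\[
\limsup_{\tau\to0}D_B(u';A',0)\le\mathcal D(u')+2\sum_i\int_Ic_i|\Delta_i|\,dt<D_B(u;A,J)+\eps.\qedhere
\]
\end{proof}

We can now finish the proof of the conjecture. The idea is that any incompressible flow is the compensator of jumps which are very long and very rare.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
It remains to verify (\ref{eq:follow}) for homogeneous diffusions when $d\ge3$. By general position, we may suppose that $\gamma_1,\ldots,\gamma_m$ are smooth embeddings of $I=[0,T]$ with disjoint images.

There is a smooth, compactly supported, divergence free vector field $b$ with $\dot\gamma_k=b(\gamma_k)$ for all $k$. To see this, extend $\gamma_k$ slightly and choose tubular coordinates $\Psi(s,z)$ with $\Psi(s,0)=\gamma_k(s)$ and $\det D\Psi(s,0)=1$. Let $\phi$ be compactly supported in the tube and equal to $z_1$ near $I\times\{0\}$. The field $b_0=(\partial_{z_1}\phi,-\partial_s\phi,0,\ldots,0)$ is divergence free, and so is $(D\Psi\,b_0/\det D\Psi)\circ\Psi^{-1}$. Add these fields over disjoint tubes.

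Let $u_k$ solve $\partial_tu_k+b\cdot\nabla u_k=0$, where $u_k(0)$ is a nonzero $[0,1]$-valued bump at $\gamma_k(0)$. Take its support so small that $u_k(t)$ is supported in the ball $O_k(t)$ of radius $\eps$ about $\gamma_k(t)$ for all $t\le T$. Note that $\int u_k(t)\,dx$ is constant.

Choose $\chi\in C_c^\infty(\R^d)$ with $\chi(x)\ge|b(x)||z|$ for all $x$ and all $z$ in the support of $\psi$. For large $R$ put
\[
J(x,y)=R^{-1}\psi_R(y-x)\left(\chi(x)-b(x)\cdot(y-x)/R\right)\ge0.
\]
Then $j_J=b$, so $\G J=n_J$. Also $\iint J$, $\|n_J\|_1$ and $\|n_J\|_\infty$ are $O(1/R)$. So the Newtonian potential $c$, with $\Delta c=n_J$, satisfies $\|c\|_{C^1}=O(1/R)$. With
\[
A=(2\|c\|_\infty+1/R-c)\,\mathrm{Id},
\]
the pair $(A,J)$ fits $\rho=1$, and $D_{\R^d}(u_k;A,J)=O(1/R)$.

Apply Lemma \ref{lem:wires} with error $1/R$. This gives compactly supported functions $u'_k$ and a time independent $A'$ with $\ddv A'=0$. The field $A'$ is uniformly positive definite, and bounded with bounded derivatives. Let $X$ be the homogeneous martingale diffusion with matrix $2A'$, whose initial density given $\kappa=k$ is proportional to $u'_k(0)$.

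Let $v_k$ solve the forward equation of $X$ with $v_k(0)=u'_k(0)$. It is integrable, and $0\le v_k\le1$ because constants are solutions. Letting the radius tend to infinity in Lemma \ref{lem:energy} gives $\|v_k(t)-u'_k(t)\|_2^2=O(1/R)$. Therefore
\[
\PP\left(X_t\in O_k(t)\mid\kappa=k\right)=\frac{\int_{O_k(t)}v_k(t)\,dx}{\int u'_k(0)\,dx}\to1
\]
as $R\to\infty$, uniformly in $t\le T$. Lemma \ref{lem:reduce} completes the proof.
\end{proof}

\section{Storing a Label in the Position}\label{sec:layers}

Suppose that $\rho$ is split into finitely many labelled parts, each of which evolves as a martingale. We shall show that a single diffusion can carry the label in its position.

Let $\rho_1,\ldots,\rho_L$ be smooth and positive on $I\times\R^d$, with sum $\rho$. Put $\theta_\ell=\rho_\ell/\rho$ and $\Theta_\ell=\theta_1+\cdots+\theta_\ell$, with $\Theta_0=0$. For $\delta>0$ define the \emph{layers}
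\begin{equation}\label{eq:layers}
E_\ell(t)=\left\{x:\Theta_{\ell-1}(t,x)\le\operatorname{frac}(x_1/\delta)<\Theta_\ell(t,x)\right\},
\end{equation}
where $\operatorname{frac}$ is the fractional part. These sets partition $\R^d$.

For a function $f(t,x,\xi)$ which is $1$-periodic in $\xi$, write $f^\delta(t,x)=f(t,x,x_1/\delta)$. We use two elementary facts about averaging as $\delta\to0$. If $f$ is continuous, then $f^\delta$ converges weakly to $\int_0^1f\,d\xi$. If $f$ is smooth, compactly supported in $x$ and of mean zero in $\xi$, then $\int f^\delta\,dx=O(\delta)$, by an integration by parts. Bounding indicators above and below by continuous functions, the first fact gives
\begin{equation}\label{eq:weak}
\int_{C\cap E_\ell(t)}\rho(t,x)\,dx\to\int_C\rho_\ell(t,x)\,dx
\end{equation}
for every Borel set $C$ on which $\rho(t)$ is integrable.

\begin{lemma}\label{lem:layers}
Let $d\ge3$. Suppose that $\partial_t\rho_\ell=\ddv A_\ell$ with $A_\ell>0$ smooth, and put $A=\sum_\ell A_\ell$. Let $B$ be a closed ball and $\eps>0$. For every sufficiently small $\delta$, there are a smooth $A'>0$ and smooth $[0,1]$-valued functions $u_1,\ldots,u_L$ such that
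\begin{enumerate}
\item $(A',0)$ fits $\rho$, and $A'-A$ has compact support;
\item $\|u_\ell(t)-1_{E_\ell(t)}\|_{L^1(B)}<\eps$ for each $\ell$, at both endpoints $t$ of $I$;
\item $D_B(u_\ell;A',0)<\eps$ for each $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to find a pair $(\hat A,J)$ fitting $\rho$, with $\hat A-A$ of compact support, and functions $u_\ell$ which satisfy statement 2 and $D_B(u_\ell;\hat A,J)<\eps$. Indeed, for small $\alpha>0$, the pair $((1-\alpha)\hat A+\alpha A,(1-\alpha)J)$ has the same properties and a positive definite first component. Lemma \ref{lem:wires} then applies.

The construction uses four small parameters $\eta,\gamma,h,\delta$, chosen in this order. Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ near $B$, and a closed ball $K$ containing its support in the interior.

\emph{Step 1: a reserve of jumps.} Let $J_*(x,y)=\chi_*(x)\psi_r(y-x)$, where $\chi_*\in C_c^\infty(\R^d)$ is nonnegative and equal to one on $K$. Take $r$ so large that $J_*$ is bounded below by a positive constant on $K\times K$. Note that $j_{J_*}=0$. Put
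\[
\tilde A_1=A_1-\gamma\Rinv\G J_*,\qquad\tilde A_\ell=A_\ell\quad(\ell>1),\qquad\tilde A=\sum_\ell\tilde A_\ell.
\]
For small $\gamma$ these are positive definite, and $(\tilde A,\gamma J_*)$ fits $\rho$.

\emph{Step 2: replacing diffusion by short jumps.} Let $J_\ell(t,x,\cdot)$ be $h^{-2}\chi(x)$ times the density of $x+h(2\tilde A_\ell(t,x))^{1/2}Z$, where $Z$ has density $\psi$. For small $h$ this is smooth and supported in $K\times K$, and $j_{J_\ell}=0$. Write $g_\ell=n_{J_\ell}$ and $g=\sum_\ell g_\ell$. Then
\begin{equation}\label{eq:short}
g_\ell\to\ddv(\chi\tilde A_\ell)\quad\text{uniformly as }h\to0.
\end{equation}
To see this, note that the image of $\chi\,dx$ under $x\mapsto x+h(2\tilde A_\ell)^{1/2}z$ has a density which is smooth in $(t,x,h,z)$ for $h$ near zero. Its average over $z$ is even in $h$, so $g_\ell$ converges uniformly by Taylor's theorem. The limit is identified from (\ref{eq:G}).

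\emph{Step 3: restricting the jumps to the layers.} Fix a smooth probability density $\beta$ supported in $[1/4,3/4]$. For $\eta<1/4$, let $\omega\in C_c^\infty(0,1)$ increase to $1$ on $[0,\eta]$, equal $1$ on $[\eta,1-\eta]$, and then decrease. For $\Theta_{\ell-1}\le\xi\le\Theta_\ell$ put
\[
s=(\xi-\Theta_{\ell-1})/\theta_\ell,\qquad\beta_\ell(t,x,\xi)=\beta(s)/\theta_\ell,\qquad U_\ell(t,x,\xi)=\omega(s).
\]
Set $\beta_\ell$ and $U_\ell$ to zero for the other $\xi\in[0,1]$, and extend them periodically. They are smooth, and $\beta_\ell$ has mean one in $\xi$. So
\[
V(t,x,\xi)=\int_0^\xi\Big(\sum_\ell\beta_\ell g_\ell-g\Big)\,d\xi'
\]
is smooth and periodic, and vanishes for $x\notin K$. Define
\[
u_\ell=U_\ell^\delta,\qquad j=\delta V^\delta e_1,\qquad J^{(0)}(x,y)=\sum_\ell\beta_\ell^\delta(x)\,\beta_\ell^\delta(y)\,J_\ell(x,y),
\]
where $e_1$ is the first basis vector. The jumps of $J^{(0)}$ preserve every $u_\ell$. The small current $j$ will move the particles along with the layers. Averaging in $y$ gives, uniformly in $(t,x)$,
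\[
j_{J^{(0)}}=O(\delta),\qquad n_{J^{(0)}}=\sum_\ell\beta_\ell^\delta g_\ell+O(\delta),
\]
while differentiation gives $\dv j=\sum_\ell\beta_\ell^\delta g_\ell-g+O(\delta)$.

\emph{Step 4: making the equation exact.} Let $p$ be a smooth probability density supported in $K$, and set
\[
J^{(1)}(x,y)=(j-j_{J^{(0)}})(x)\cdot\nabla p(y).
\]
This is $O(\delta)$. Since $\int(x-y)\otimes\nabla p(y)\,dy=\mathrm{Id}$, we have $j_{J^{(0)}+J^{(1)}}=j$. It follows that $\G(J^{(0)}+J^{(1)})=g+O(\delta)$. The remaining error
\[
q=\ddv(\chi\tilde A)-\G(J^{(0)}+J^{(1)})
\]
is supported in $K$ and orthogonal to affine functions. So $J^{(2)}(x,y)=p(x)q(y)$ satisfies $j_{J^{(2)}}=0$ and $n_{J^{(2)}}=q$. By (\ref{eq:short}), if $h$ and then $\delta$ are small, we have $|J^{(1)}+J^{(2)}|\le\gamma J_*$. Consequently,
\[
\hat A=(1-\chi)\tilde A,\qquad J=J^{(0)}+J^{(1)}+J^{(2)}+\gamma J_*\ge0
\]
form a pair which fits $\rho$. Moreover, $\hat A-A$ has compact support, $\hat A=0$ near $B$, and $j_J=j$.

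\emph{Step 5: the defect.} The jump term in $D_B(u_\ell;\hat A,J)$ is at most $4\gamma|I|\iint J_*$. On $B$ we have
\[
\rho\,\partial_tu_\ell+j\cdot\nabla u_\ell=(\rho\,\partial_tU_\ell+V\partial_\xi U_\ell)^\delta+O(\delta).
\]
Write $b(s)=\int_0^s\beta$. For $\Theta_{\ell-1}\le\xi\le\Theta_\ell$,
\begin{align*}
\rho\,\partial_tU_\ell&=-\partial_\xi U_\ell\,\Big(\sum_{k<\ell}\partial_t\rho_k+s\,\partial_t\rho_\ell-\xi\,\partial_t\rho\Big),\\
V&=\sum_{k<\ell}g_k+b(s)g_\ell-\xi g.
\end{align*}
Now $|b(s)-s|\le\eta$ wherever $\omega'(s)\ne0$, and $\int_0^1|\partial_\xi U_\ell|\,d\xi=2$. Therefore
\[
\limsup_{\delta\to0}D_B(u_\ell;\hat A,J)\le\int_I\int_B\Big(2\eta|\partial_t\rho_\ell|+4\sum_k|g_k-\partial_t\rho_k|\Big)dx\,dt+4\gamma|I|\iint J_*.
\]
By (\ref{eq:short}), $g_k-\partial_t\rho_k$ is uniformly small on $B$ when $\gamma$ and $h$ are small. So the right hand side can be made less than $\eps$. Finally, for each $t$, averaging gives
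\[
\limsup_{\delta\to0}\|u_\ell(t)-1_{E_\ell(t)}\|_{L^1(B)}\le2\eta|B|,
\]
which gives statement 2 for small $\eta$.
\end{proof}

\section{Diffusions with Given Marginals}\label{sec:proof}

We now prove Theorem \ref{thm:main}, taking the label to be a coarse record of the past of $M$. Let $a$ be the diffusion matrix of $Y$. For $t>0$, $Y_t$ has a smooth positive density $\rho(t,\cdot)$ (see \cite{Friedman}). With $A^0=\rho a/2$ we have $\partial_t\rho=\ddv A^0$. Any martingale $X$ with these marginals satisfies
\begin{equation}\label{eq:L2}
\E|X_t-X_s|^2=\E|Y_t|^2-\E|Y_s|^2\le C(t-s)\qquad(s\le t).
\end{equation}
In particular, we may take $M$ to be cadlag.

We have to smooth $M$ without changing its marginals. This is made possible by the following Harnack inequality with constant close to one, of the type proved by Li and Yau \cite{LY}. We deduce it from the usual parabolic Harnack inequality and Widder's representation of nonnegative solutions, both of which can be found in \cite{Aronson}.

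\begin{lemma}\label{lem:harnack}
Let $0<s_0<s_1$ and $\eta>0$. For all small $\eps$,
\[
\rho(t-s,y)\le(1+\eta)\rho(t,x),\qquad A^0(t-s,y)\le(1+\eta)A^0(t,x),
\]
whenever $t\in[s_0,s_1]$, $s\in[\eps,3\eps]$ and $x-y$ is in the support of $\psi_\eps$.
\end{lemma}
\begin{proof}
As $a$ is Lipschitz and uniformly positive definite, it is enough to prove the first inequality. Suppose that it fails at points $(t_n,x_n)$ for a sequence $\eps_n\to0$, and set
\[
w_n(\tau,z)=\rho(t_n+\eps_n\tau,x_n+\sqrt{\eps_n}\,z)/\rho(t_n,x_n).
\]
Along a subsequence, these solve parabolic equations whose coefficients converge smoothly to those of $\partial_\tau w=\frac12\bar a:D^2w$, for a constant $\bar a>0$. By the Harnack inequality, the $w_n$ are locally uniformly bounded on $\{\tau<0\}$. By interior estimates, a further subsequence converges locally uniformly to a solution $w\ge0$ on $(-\infty,0)\times\R^d$. It satisfies $w(-\bar s,0)\ge1+\eta$ for some $\bar s\in[1,3]$.

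Let $P_\tau$ be the Gaussian semigroup of the limiting equation. Widder's theorem gives $w(\tau)=P_{\tau-\tau_0}w(\tau_0)$ for $\tau_0<\tau<0$. So $(\tau-\tau_0)^{d/2}w(\tau,z)$ is nondecreasing in $\tau$. Letting $\tau_0\to-\infty$ shows that $w$ is nondecreasing in $\tau$.

On the other hand, $w_n(0,0)=1$. The Feynman--Kac inequality for the nonnegative solutions $w_n$, followed by Fatou's lemma, gives $P_{\bar s}w(-\bar s)(0)\le1$. Hence
\[
1+\eta\le w(-\bar s,0)=P_{\bar s}w(-2\bar s)(0)\le P_{\bar s}w(-\bar s)(0)\le1,
\]
a contradiction.
\end{proof}

Fix times $0<t_1<\cdots<t_N$, a number $\eta\in(0,1)$, and a partition of $\R^d$ into Borel sets $C_1,\ldots,C_m$ whose boundaries are Lebesgue null. A \emph{word} of length $k\le N$ is a sequence $\ell\in\{1,\ldots,m\}^k$. We write $\ell c$ for $\ell$ followed by the letter $c$, and $C_\ell$ for the cell indexed by the last letter of $\ell$. Let $w(X)$ be the word of length $N$ listing the cells which contain $X_{t_1},\ldots,X_{t_N}$.

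\begin{lemma}\label{lem:split}
For each word $\ell$ of length $k\le N$, there are smooth $\rho_\ell>0$ and $A_\ell>0$ on $[t_k,t_N]\times\R^d$ with the following properties. Sums over $\ell$ run over the words of one length $k$.
\begin{enumerate}
\item $\partial_t\rho_\ell=\ddv A_\ell$ and $\iint\tr A_\ell\,dx\,dt<\infty$.
\item $\sum_\ell\rho_\ell=\rho$ and, if $k<N$, $\sum_c\rho_{\ell c}=\rho_\ell$ on $[t_{k+1},t_N]$.
\item $\sum_\ell\int_{\R^d\setminus C_\ell}\rho_\ell(t_k,x)\,dx<2\eta$.
\item For $k=N$, $\sum_\ell\left|\int\rho_\ell(t_N,x)\,dx-\PP(w(M)=\ell)\right|<3\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\eps<t_1/3$ as in Lemma \ref{lem:harnack} for the interval $[t_1,t_N]$. Let $S$ have a smooth density $\phi$ supported in $[\eps,2\eps]$, let $S'$ be uniform on $[0,\eps]$, and let $Z$ have density $\psi_\eps$. Take these independent of each other and of $M$, and put $M'_t=M_{t-S-S'}+Z$.

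For a word $\ell$ of length $k$, let $H_\ell$ be the event that $\ell$ lists the cells containing $M_{t_1-3\eps},\ldots,M_{t_k-3\eps}$. For $t\ge t_k$, the density of $M'_t$ on $H_\ell$ is
\[
\rho'_\ell(t,x)=\frac1\eps\int\phi(t-r)\int_{r-\eps}^r\E\left[1_{H_\ell}\psi_\eps(x-M_{r'})\right]dr'\,dr.
\]
Define also
\[
A'_\ell(t,\cdot)=\frac1\eps\int\phi(t-r)\,\E\left[1_{H_\ell}\,\psi_\eps*T_0(M_{r-\eps},M_r)\right]dr.
\]
Both are smooth. The field $A'_\ell$ is positive semidefinite, and $\int\tr A'_\ell\,dx$ is bounded, by (\ref{eq:L2}). By (\ref{eq:T}),
\[
\ddv T_0(p,q)=\delta_q-\delta_p+\dv\left((q-p)\delta_p\right).
\]
The event $H_\ell$ is known by time $r-\eps\ge t_k-3\eps$, so the martingale property removes the last term from the expectation. Therefore $\partial_t\rho'_\ell=\ddv A'_\ell$.

Let $\mathcal K$ be space-time convolution with the law of $(S+S',Z)$. As $M$ has the marginals of $Y$, we have $\sum_\ell\rho'_\ell=\mathcal K\rho$. By Lemma \ref{lem:harnack}, on $[t_1,t_N]$,
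\[
\rho^*=\rho-(1-\eta)\mathcal K\rho\ge\eta^2\rho,\qquad A^*=A^0-(1-\eta)\mathcal KA^0\ge\eta^2A^0.
\]
Also $\partial_t\rho^*=\ddv A^*$, $A^*\le A^0$ and $\int\rho^*\,dx=\eta$. Statements 1 and 2 then hold for
\[
\rho_\ell=(1-\eta)\rho'_\ell+m^{-k}\rho^*,\qquad A_\ell=(1-\eta)A'_\ell+m^{-k}A^*.
\]
As $\eps\to0$, both $M'_{t_k}$ and $M_{t_k-3\eps}$ tend to $M_{t_k}$ in probability, and $M_{t_k}$ is almost surely interior to a cell. This gives statements 3 and 4 for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct a smooth martingale diffusion $X$, with the marginals of $Y$, such that
\begin{equation}\label{eq:goal}
\sum_\ell\left|\PP(w(X)=\ell)-\PP(w(M)=\ell)\right|\le(8N+4)\eta.
\end{equation}
Order the words of each length lexicographically, and define the layers $E_\ell(t)$ from the functions of Lemma \ref{lem:split} by (\ref{eq:layers}). We use the same $\delta$ for all lengths. By statement 2 of that lemma,
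\begin{equation}\label{eq:nest}
E_\ell(t_{k+1})=\bigcup_cE_{\ell c}(t_{k+1})
\end{equation}
for words $\ell$ of length $k<N$.

Take a large $R$, then a small $\eps$, and then a small $\delta$. On each interval $I_k=[t_k,t_{k+1}]$, apply Lemma \ref{lem:layers} to the words of length $k$, with $B=B_R$. This gives a field $A'$ and functions $u_\ell$. Replace $A'$ by $A^0+\vartheta(t)(A'-A^0)$, where $\vartheta$ is smooth, $[0,1]$-valued and compactly supported in the interior of $I_k$. The new field is positive definite and still fits $\rho$. If $\vartheta=1$ outside a set of small enough measure, then the defects remain below $\eps$.

The fields on the different intervals now join smoothly to each other, and to $A^0$ outside $[t_1,t_N]$. Call the resulting field $A$. The matrix $2A/\rho$ is smooth and positive definite, and equals $a$ for $t\le t_1$. The marginals of $Y$ solve its forward equation, and $\int_0^T\int\tr A\,dx\,dt$ is finite for every $T$.

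The superposition principle \cite[Theorem 2.5]{Trevisan} states that a weakly continuous, probability valued solution of a forward equation, against which the coefficients are integrable, is the family of marginals of a solution to the martingale problem. So there is a solution $X$ of (\ref{eq:sde}), with diffusion matrix $2A/\rho$, which has the marginals of $Y$. Its quadratic variation is integrable, so $X$ is a smooth martingale diffusion. By (\ref{eq:L2}), $\int_{I_k}\int\tr A\,dx\,dt$ is bounded independently of $R$, $\eps$ and $\delta$.

Fix a word $\ell$ of length $k<N$ and, for $t\ge t_k$, define $v$ by
\[
v(t,X_t)=\E\left[u_\ell(t_k,X_{t_k})\mid X_t\right].
\]
Then $\rho v$ solves the forward equation in the sense of distributions, so $v$ has a smooth version for $t>t_k$. Continuity of $X$ gives $v(t)\to u_\ell(t_k)$ in $L^2_{\rm loc}$ as $t\downarrow t_k$. Lemma \ref{lem:energy} therefore gives
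\[
\E\left[(v-u_\ell)^2(t_{k+1},X_{t_{k+1}})\right]\le2\eps+CR^{-2}+\PP\left(|Y_{t_{k+1}}|>R/2\right),
\]
with $C$ independent of $R$, $\eps$ and $\delta$. Furthermore,
\begin{align*}
\PP\left(X_{t_k}\in E_\ell(t_k),\ X_{t_{k+1}}\notin E_\ell(t_{k+1})\right)\le{}&\E\left|v-u_\ell\right|(t_{k+1},X_{t_{k+1}})\\
&+\sum_{t\in\{t_k,t_{k+1}\}}\E\left|u_\ell(t,X_t)-1_{E_\ell(t)}(X_t)\right|.
\end{align*}
Each term of the last sum is at most $\eps\sup_{B_R}\rho(t,\cdot)+\PP(|Y_t|>R)$. So we can choose $R$ and then $\eps$ such that, for each $k$, these probabilities sum over $\ell$ to less than $\eta$.

Let $\Lambda_k$ be the word of length $k$ with $X_{t_k}\in E_{\Lambda_k}(t_k)$. By (\ref{eq:nest}), we have just shown that $\Lambda_{k+1}$ extends $\Lambda_k$ except on an event of probability less than $\eta$. By (\ref{eq:weak}) and Lemma \ref{lem:split}, for small $\delta$,
\[
\PP\left(X_{t_k}\notin C_{\Lambda_k}\right)<3\eta,\qquad\sum_\ell\left|\PP(\Lambda_N=\ell)-\PP(w(M)=\ell)\right|<4\eta.
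\]
Hence $\PP(w(X)\ne\Lambda_N)\le4N\eta$, and (\ref{eq:goal}) follows.

Now let $X^n$ be such a diffusion for the times $k2^{-n}$, $1\le k\le4^n$. Use a partition which cuts $[-n,n]^d$ into cubes of side $1/n$, and take $\eta$ so small that the right hand side of (\ref{eq:goal}) is below $1/n$. Then the finite-dimensional distributions of $X^n$ converge to those of $M$ on the positive dyadic times. By (\ref{eq:L2}), they converge on all of $\R_+$.

Finally, Aldous \cite{Aldous} proved that real martingales which are uniformly integrable at each time, and whose finite-dimensional distributions converge to those of a continuous martingale, converge weakly. If $M$ is continuous, then applying this to each coordinate shows that the $X^n$ are tight in $C(\R_+,\R^d)$. So they converge weakly to $M$.
\end{proof}

\end{document}
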